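# Sparse learning at a cubic cost in capacity

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Replica theory predicts an optimal tradeoff between the sparsity $S$ of a perceptron and its memory storage capacity, and suggests that excluding weak connections comes close to it. We replace this prediction with theorems for Gaussian patterns. Without a robustness constraint, the replica curve is unattainable at every sparsity. The true loss of capacity is of order $S^3$ as $S\to0$, with a coefficient strictly larger than predicted. With any positive robustness, we determine the leading loss exactly. A suitably sized gap in the weights then costs nothing at this order, whereas the gap constraint used alone doubles the loss. All lower bounds on capacity are achieved by an online rule that provably converges in $O(N)$ updates. In the worst case, gap-constrained learning is NP-complete for every gap size.

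## INTRODUCTION

Every connection in a network takes space and energy, so one would like to know how many can be removed before memories are lost. A perceptron with $N$ inputs stores up to $2N$ random associations [1,2]. If a fraction $S$ of its connections is cut before learning, this number falls to $2(1-S)N$. Choosing the connections with knowledge of the associations should do much better.

Bouten et al. [3] estimated the best such choice with the replica-symmetric (RS) method. Baig and Stepanyants [4] extended the calculation to several biological constraints and presented the $\ell_0$ curve as the optimal tradeoff. They found that a *gap* constraint, which forbids weak nonzero weights, nearly reproduces this curve. They also proposed an online rule without a convergence guarantee, and left the complexity of the gap problem open. More recently, Xu, Ohzeki and Kabashima [5] obtained another replica estimate by counting feasible supports, and found it unstable to symmetry breaking.

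Pruning weak weights and relearning is an old heuristic [6], examined for the perceptron with replicas and simulations in [7]. Recent exact results on algorithmic thresholds concern spherical and Ising weights [8]. We know of no published proof that locates the sparse capacity relative to the replica curve, or that shows a learning rule approaching it.

In this study, we show where the replica curve fails and where it is asymptotically exact. We give a rule that is optimal in the latter regimes and has the optimal order of loss as $S\to 0$ in the former.

**Associative memory storage with $\ell_0$ and gap constraints**

We absorb the outputs into the inputs and represent $m=\lfloor\alpha N\rfloor$ associations by an $m\times N$ matrix $G$ of independent $\mathcal N(0,1/N)$ entries. This is the Gaussian form of the unbiased, zero-threshold model of [4]. For vectors of any length, put $\langle a,b\rangle=a\cdot b/N$ and $\|a\|^2=\langle a,a\rangle$. The ordinary Euclidean norm is $|a|$. The task is to find $J$ such that

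$$
(GJ)_\mu>\kappa\|J\|\quad\text{for all }\mu,\qquad
\begin{cases}\ell_0:& \text{at least } SN \text{ of the } J_j \text{ vanish},\\ gap:& |J_j|\ge\Delta\|J\| \text{ whenever } J_j\ne0.\end{cases}\tag{1}
$$

The robustness $\kappa\ge0$ and the gap $\Delta\ge0$ are measured in units of the root-mean-square weight. Ref. [4] uses the mean magnitude $w\le\|J\|$, so any robustness or gap that we guarantee is at least as large in those units. The units do not affect the $\ell_0$ problem at $\kappa=0$.

We write $\alpha_c\ge a$ if Eq. (1) is solvable with probability tending to 1 for all $\alpha<a$. We write $\alpha_c\le a$ if this probability tends to 0 for all $\alpha>a$.

Let $g$ be standard normal, with density $\phi$ and distribution function $\Phi$. Define $p=1-S$, and define $t$, $s$ and $\psi$ by

$$
P(|g|<t)=S,\qquad s=E[g^2;|g|<t],\qquad \psi(\kappa)=E(\kappa-g)_+^2 .\tag{2}
$$

The dense capacity is $1/\psi(\kappa)$ [2,9]. The RS capacity at $\Delta=0$ is

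$$
\alpha_{RS}=(1-s)/\psi(\kappa).\tag{3}
$$

At $\kappa=0$ this is the optimal curve of [3,4], with $\alpha_{RS}=1.86$ at $S=1/2$. It is a valid upper bound (see Appendix).

**The replica curve is unattainable at every sparsity**

**Theorem 1.** *For $\kappa=\Delta=0$ and every $S\in(0,1)$, $\alpha_c<\alpha_{RS}$.*

The reason is geometric. A solution near the replica curve would hold half of its associations almost exactly at threshold. That is about $(1-s)N$ equations for only $pN<(1-s)N$ weights.

**The price of sparsity is cubic, and a gap can be free**

We write $\simeq$ for asymptotic equivalence as $S\to0$, taken after $N\to\infty$. Then $t\simeq S\sqrt{\pi/2}$ and $s\simeq\pi S^3/6$. Fix $\lambda\in[0,2]$, set $\Delta=\lambda t$, and define

$$
L=\frac{\pi}{6}\left[1+(\lambda-1)_+^3\right]S^3 .\tag{4}
$$

The RS relative loss of capacity is $\simeq L$.

**Theorem 2.**

*(a) For every fixed $\kappa>0$,*
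$$1-\psi(\kappa)\,\alpha_c\simeq L .$$

*(b) For $\kappa=0$, there are absolute constants $\eta_0>0$ and $C$ such that, for small $S$,*
$$2(1+\eta_0)L\le 2-\alpha_c\le CS^3 .$$
*If $\lambda\le1$, one may take $C=9$.*

*For $\lambda=2$, both statements remain true when the $\ell_0$ constraint is dropped. All the lower bounds on $\alpha_c$ are achieved by the online rule below.*

Part (a) makes the comparison of the two constraints exact. A gap as large as the pruning threshold ($\lambda\le1$) has the same leading cost as $\ell_0$ alone. The gap constraint by itself, as used in [4], is the case $\lambda=2$: its replica solution zeroes the weights below $\Delta/2$. Its loss is exactly twice as large at leading order.

Part (b) shows that without robustness, both replica formulas are wrong already in their leading coefficient. The exponent 3 survives.

**Online learning with a convergence guarantee**

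The associations are presented repeatedly, one at a time and in any order. Given a convex set $K$, a target $\gamma$ and a step size $\beta$, the update is

$$
\text{if }(GJ)_\mu<\gamma:\qquad J\mapsto\Pi_K(J+\beta G_\mu),\tag{5}
$$

where $\Pi_K$ is the Euclidean projection. A stage ends when no association triggers an update. Let $\kappa_1>0$ solve $\alpha\psi(\kappa_1)=1$. The rule has three steps.

1. Run Eq. (5) with $K=\{\|J\|\le1\}$ and $\gamma$ slightly below $\kappa_1$.
2. Delete the $\lceil SN\rceil$ weakest connections, and record the signs $\varsigma_j$ of the others.
3. Run Eq. (5) with $\gamma$ slightly above $\kappa R$ and
$$K=\{J:\ J_j=0\text{ if deleted},\ \ \varsigma_jJ_j\ge\Delta R\text{ otherwise},\ \ \|J\|\le R\}.$$
The sign condition is omitted if $\Delta=0$.

The projection in step 3 is a uniform rescaling followed by clipping at the edge of the gap. The constants $R,\gamma,\beta$ depend only on $\alpha,S,\Delta,\kappa$. We say that the rule *succeeds* if, with probability $1-e^{-\Omega(N)}$, it solves Eq. (1) after $O(N)$ updates.

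Lemma 3 of the Appendix gives a criterion for success at arbitrary parameters. Besides Theorem 2, it has the following consequences.

**Theorem 3.** *Fix any $S\in(0,1)$.*

*(a) For $\kappa=\Delta=0$, the rule succeeds at a load strictly above $2(1-S)$.*

*(b) For $\Delta=0$, it succeeds whenever $\alpha<p$ and*
$$\kappa^2<\left(\frac1\alpha-1\right)\frac{(1-s)(p-\alpha)}{p-(1-s)\alpha}.\tag{6}$$

*(c) For $\Delta\le t$, $\alpha_c/\alpha_{RS}\to1$ as $\kappa\to\infty$, and the rule achieves this limit.*

For example, substituting $\kappa=3$ in Eqs. (3) and (6) gives:

| Sparsity | Cut before learning | Guaranteed by the rule | Upper bound |
|---|---|---|---|
| $S=0.5$ | 0.050 | 0.092 | 0.093 |
| $S=0.85$ | 0.015 | 0.048 | 0.056 |

These guarantees are for random associations. No efficient rule can solve all feasible instances unless P = NP.

**Theorem 4.** *Consider the model of [4] with binary associations, zero threshold, zero robustness, $\sum_j|J_j|=Nw$, and nonzero weights of magnitude at least $\varrho w$. For every fixed rational $\varrho>0$, deciding feasibility is NP-complete.*

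## DISCUSSION

Robustness decides whether the replica tradeoff can be trusted. With robustness, it is asymptotically exact for weak sparsity, and for strong robustness it is asymptotically exact at every sparsity. In both limits, one round of eliminating weak connections is optimal. Without robustness, the curve is wrong at every sparsity, and the error persists at leading order as $S\to0$.

The results also suggest how a gap should be used. A gap alone leads the perceptron to inflate weights lying between $\Delta/2$ and $\Delta$. Deleting all weights below the gap gives the same sparsity with half the gap and half the loss.

Several questions remain open. We have not determined the capacity at $\kappa=0$, and the margin in Theorem 1 and the constant $\eta_0$ are not explicit. The coefficient of $S^3$ in the $\ell_0$ problem is only shown to lie above $\pi/3$ and at most 9. Theorems 1–3 are proved for Gaussian patterns, and we have not extended them to binary ones.

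## APPENDIX

The upper bounds combine Gordon's inequality with a count of nearly tight associations. The lower bounds apply the same inequality after conditioning on the dense solution. The use of Gordon's inequality for capacities follows Stojnic [10]. Conditioning on an approximate solution is due to Bolthausen [11]; see [12] for planted perceptron models and [13] for Gaussian comparison after conditioning.

**Mathematical preliminaries**

"Typically" means with probability $1-e^{-\Omega(N)}$ at fixed parameters. In statements about vectors, $o(1)$ refers to $N\to\infty$. We write $a_\pm=\max(\pm a,0)$.

The empirical law of independent Gaussian samples is typically within any fixed quadratic Wasserstein distance of its limit. This justifies replacing empirical averages of almost everywhere continuous functions of at most quadratic growth by expectations.

We use the following standard facts [14], with $\Gamma$ an $n\times n'$ standard Gaussian matrix, $n\le n'$.

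- Typically $\|G\|_{op}\le3$ and $|G_\mu|^2\le2$ for all $\mu$, when $\alpha\le2$.
- $P(\chi_n^2\le n\rho)\le(e\rho)^{n/2}$. The same bound holds for any ball of radius $\sqrt{n\rho}$.
- $P(\sigma_{\min}(\Gamma)<\sqrt{n'}-\sqrt n-h)\le e^{-h^2/2}$.
- For a bounded set $\mathcal R$ and a standard Gaussian vector $\gamma$, Chevet's inequality and Gaussian concentration give, with probability at least $1-e^{-h^2/2}$,
$$\sup_{\mathcal R}|\Gamma r|\le E\sup_{\mathcal R}\gamma\cdot r+(\sqrt n+h)\sup_{\mathcal R}|r|.\tag{A1}$$

Gordon's inequality [15,16] states the following. Let $a(i)$, $b(j)$ and $f(i,j)$ be continuous on compact index sets, and let $g\in\mathbb R^N$, $z'\in\mathbb R^m$ be independent standard Gaussian vectors. Then

$$
P\Big(\min_i\max_j\,[\langle b,Ga\rangle+f]<c\Big)\le2P\Big(\min_i\max_j\,[\|a\|\langle z',b\rangle+\|b\|\langle g,a\rangle+f]\le c\Big).\tag{A2}
$$

The same holds with the minimum over $b$ and the maximum over $a$.

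Let $P$ be an orthogonal projector, and let $\mathcal A$ be a countable union of compact sets of pairs $(v,r)$ with $Pr=r$. Maximizing over unit vectors $b$ in the range of $P$ and letting $c\downarrow0$ gives

$$
\Pr\big(\exists(v,r)\in\mathcal A:\ PGv=r\big)\le2\Pr\big(\exists(v,r)\in\mathcal A:\ \big\|r-\|v\|Pz'\big\|\le\langle g,v\rangle\big).\tag{A3}
$$

**The replica-symmetric upper bound**

Call $J$ *admissible* if it obeys the connectivity constraints in force.

**Lemma 1.** *Let the empirical law of $\xi\in\mathbb R^N$ tend to a centered Gaussian. Every admissible $J$ satisfies*
$$\langle\xi,J\rangle^2\le(1-L'+o(1))\|\xi\|^2\|J\|^2 .$$
*We may take $L'=s$ whenever the $\ell_0$ constraint is present, and $L'\simeq L$ in the setting of Theorem 2.*

*Proof.* Take $\|\xi\|=1$. The admissible set is a symmetric cone, so it suffices to bound $\min\|\xi-J\|^2$ from below by $L'-o(1)$. Zeroing $SN$ coordinates costs at least $s-o(1)$.

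For the second claim, we may assume $\|\xi-J\|^2\le2L$. Nonzero weights then have magnitude at least $\Delta_-=\Delta(1-2\sqrt L)$. Coordinate $j$ costs $\xi_j^2$ if $J_j=0$, and at least $(\Delta_--|\xi_j|)_+^2$ otherwise. The difference of these costs increases with $|\xi_j|$ and is nonnegative at $|\xi_j|=t$. The cheapest allowed zero set is therefore $\{|\xi_j|<t\}$, with cost

$$s+E[(\Delta_--|g|)_+^2;|g|\ge t]\simeq L.$$

With $\lambda=2$ and no $\ell_0$ constraint, the cheapest zero set is $\{|\xi_j|<\Delta_-/2\}$. Its cost is $\simeq\phi(0)\Delta^3/6\simeq L$. ∎

Apply Eq. (A3) with $P=I$ to admissible unit vectors $J$ and vectors $Y\ge\kappa$. Since $\|Y-z'\|^2\ge\alpha\psi(\kappa)-o(1)$, we obtain

$$\alpha_c\le(1-L')/\psi(\kappa).\tag{A4}$$

This proves the upper bound (3) and the upper bounds in Theorems 2(a) and 3(c).

**Proof of Theorem 1**

Since $E[g^2\mid |g|<t]<1$, we have $s<S$. Hence $\delta=(1-s-p)/2>0$. Take $\alpha=2(1-s)-\eta$ with $0<\eta<\delta$.

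Call $Y$ *overdetermined* if $\|Y_A\|^2\le\eta$ for some set $A$ of at least $(p+\delta)N$ associations. Suppose that an admissible unit $J$ and some $Y\ge0$ satisfy $\|Y-z'\|\le\langle g,J\rangle$. With $A=\{z'_\mu<0\}$, Lemma 1 gives

$$\alpha/2+\|Y_A\|^2-o(1)\le\|Y-z'\|^2\le1-s+o(1).$$

Thus $Y$ is overdetermined. Applying Eq. (A3) to the pairs that are not overdetermined, we find that typically $GJ$ is overdetermined for every unit solution $J$.

There are at most $2^{N+m}$ choices of $A$ and of the support of $J$. For each support, take a $\sqrt\eta$-net of its unit sphere with at most $(3/\sqrt\eta)^{pN}$ points. If $\|G\|_{op}\le3$, the net point $J_0$ closest to $J$ has $\|(GJ_0)_A\|^2\le16\eta$. The vector $(GJ_0)_A$ is standard Gaussian, so for small $\eta$ the total probability is at most

$$2^{N+m}(3/\sqrt\eta)^{pN}(16e\eta/p)^{(p+\delta)N/2}\le\big(C_p\,\eta^{\delta/2}\big)^N .$$

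This is exponentially small for a small fixed $\eta$. ∎

**Conditioning on the dense solution**

For $\alpha<2$ the associations are typically separable [1]. Let $x$, with $\|x\|=1$, be the solution of maximal robustness $\hat\kappa$, and put $u=Gx$. Its Lagrange multipliers $d\ge0$, normalized by $\|d\|=1$, are supported on $\{u_\mu=\hat\kappa\}$ and satisfy $G^Td\parallel x$.

We compare this system with a *planted model*. Draw independently a uniform $x$ with $\|x\|=1$, a standard Gaussian $z\in\mathbb R^m$, and a copy $\tilde G$ of $G$. Define $\hat\kappa$ by $\|(\hat\kappa-z)_+\|=1$, and set

$$
d=(\hat\kappa-z)_+,\qquad u=z+d,\qquad G=ux^T/N+P\tilde GP_x .\tag{A5}
$$

Here $P$ and $P_x$ project onto $d^\perp$ and $x^\perp$. Typically $\hat\kappa=\kappa_1+o(1)$.

**Lemma 2.** *For every event $\mathcal E$ concerning $(G,x,u,d)$,*
$$\Pr(\mathcal E,\ \text{separable})\le CN^{3/2}\,\Pr\nolimits_{planted}(\mathcal E)^{1/2}.$$
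*In particular, whatever is typical in the planted model is typical in the original one.*

*Proof.* Put $H=\sqrt NG$, $e=x/\sqrt N$ and $\ell=d/\sqrt N$. The point $\hat\kappa e$ is the point of the convex hull of the rows of $H$ closest to the origin. Almost surely it lies inside a simplex spanned by a set $A$ of $k\le N$ rows, and all other rows have $H_\mu\cdot e>\hat\kappa$.

Fix $A$, and write
$$H_A=\hat\kappa\mathbf 1e^T+B,\qquad Be=0,\quad B^T\ell=0 .$$
We regard $B$ as a $(k-1)\times(N-1)$ matrix. Put $\rho=\hat\kappa\,\mathbf 1\cdot\ell$.

Split the differential of $H_A$ into blocks along $(\ell,\ell^\perp)\times(e,e^\perp)$. The $(\ell,e)$ block is $(\mathbf 1\cdot\ell)\,d\hat\kappa$. The two mixed blocks are $\rho\,de-B^Td\ell$ and $-B\,de$, the latter up to a multiple of $d\hat\kappa$. The last block contains the free variation of $B$. A Schur complement then gives the Blaschke–Petkantschin-type Jacobian

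$$(\mathbf 1\cdot\ell)\,\rho^{N-k}\det(BB^T).$$

Under the Gaussian law of $B$, $\det(BB^T)$ is a product of independent $\chi^2_i$ variables, $i=N-k+1,\dots,N-1$. Its mean is $(N-1)!/(N-k)!$. The ratio $\mathcal D=\det(BB^T)/E\det(BB^T)$ satisfies $E\mathcal D^2=\prod_i(1+2/i)\le N^2$.

In both models the rows outside $A$ are Gaussian and restricted to $H_\mu\cdot e>\hat\kappa$. Omit their density and the Gaussian density of $B$, which are common factors. The remaining density in the original model is

$$\phi(\hat\kappa)^k(\mathbf 1\cdot\ell)\,(2\pi)^{-(N-1)/2}\,\frac{(N-1)!\,\rho^{N-k}}{(N-k)!}\,\mathcal D .$$

In the planted model, $z_A=\hat\kappa\mathbf 1-\sqrt N\ell$. This map has Jacobian $(\mathbf 1\cdot\ell)N^{(k-1)/2}$, so the remaining density is

$$\phi(\hat\kappa)^k(\mathbf 1\cdot\ell)\,N^{(k-1)/2}e^{\sqrt N\rho-N/2}/|\mathbb S^{N-1}| .$$

Since $(\sqrt N\rho)^{N-k}/(N-k)!\le e^{\sqrt N\rho}$, the ratio of the two is at most

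$$\mathcal D\,|\mathbb S^{N-1}|\,(2\pi N)^{-(N-1)/2}(N-1)!\,e^{N/2}\le C\sqrt N\,\mathcal D$$

by Stirling's formula. The Cauchy–Schwarz inequality completes the proof. ∎

**A criterion for success of the learning rule**

Inside expectations, $x,g,z,z'$ denote independent standard normal scalars, with $d=(\kappa_1-z)_+$ and $u=z+d$. Gaussian integration by parts gives

$$q:=\alpha E[du]=\alpha\kappa_1Ed=1-\alpha\Phi(\kappa_1)=\frac{\kappa_1\psi'(\kappa_1)}{2\psi(\kappa_1)} .\tag{A6}$$

In particular, if $\alpha=2-\varepsilon$ with $\varepsilon\to0$, then $\kappa_1=O(\varepsilon)$ and $q\sim\varepsilon/4$.

**Lemma 3.** *Let $\alpha<2$. Let $J(x,g)$ and $Y(z,z')$ be almost everywhere continuous functions of at most linear growth, with $E[xJ]=1$. Put*
$$R^2=EJ^2=1+\sigma^2,\qquad W=E[gJ],\qquad r=Y-u-\sigma z' .$$
*The rule succeeds if the following conditions hold.*

1. *$J=0$ for $|x|<t$. If $\Delta>0$, also $J\,\mathrm{sgn}\,x\ge\Delta R$ for $|x|\ge t$.*
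2. *$Y\ge\kappa R$.*
3. *$E[rd]<0$ and $(\alpha Er^2)^{1/2}<W$.*

*Proof.* By Lemma 2 we may work in the planted model.

*Existence with slack.* Let $K_0$ consist of the vectors $J$ that obey condition 1 coordinatewise, with $|J_j|\le B_0$ and $\|J\|\le R+\eta$. Apply Eq. (A2), conditionally on $x$ and $z$, to

$$\min_{\omega\ge0,\ \|\omega\|=1}\ \max_{J\in K_0}\ \langle\omega,GJ-\kappa R\mathbf 1\rangle .\tag{A7}$$

The comparison objective is

$$\langle\omega,u\rangle\langle x,J\rangle-\kappa R\langle\omega,\mathbf 1\rangle+\|P_xJ\|\langle z',P\omega\rangle+\|P\omega\|\langle g,P_xJ\rangle .$$

Insert $J_j=J(x_j,g_j)$, truncated at $B_0$, and put $r_\mu=r(z_\mu,z'_\mu)$. The errors below are uniform in $\omega$ and vanish as $N\to\infty$ and then $B_0\to\infty$. Up to these errors, condition 2 bounds the objective from below by

$$-\langle\omega,r\rangle+W\|P\omega\|\ \ge\ -\langle r,d\rangle\langle\omega,d\rangle+(W-\|r\|)\|P\omega\| .$$

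Both coefficients on the right are positive by condition 3. Moreover $\langle\omega,d\rangle\ge0$ and $\langle\omega,d\rangle^2+\|P\omega\|^2=1$. Hence, for large fixed $B_0$, Eq. (A7) is typically at least a constant $c>0$ independent of $\eta$.

*Convergence of a stage.* We use Novikoff's argument [17]. Suppose that some $J^*\in K$ has $GJ^*\ge\gamma+\eta'$, and take $\beta=\eta'/2$. Each update lowers $|J-J^*|^2$ by at least $2\beta\eta'-2\beta^2=\eta'^2/2$. Since $K$ has diameter $O(\sqrt N)$, the stage ends after $O(N)$ updates.

*Steps 1 and 2.* Take $\gamma=\kappa_1-2\eta$ and $J^*=x$. At termination,
$$\hat\kappa\langle d,\mathbf 1\rangle\langle x,J\rangle=\langle d,GJ\rangle\ge\gamma\langle d,\mathbf 1\rangle,$$
so $\|J-x\|^2\le6\eta/\kappa_1$. The Gaussian law has no atom at $\pm t$. The support and signs chosen in step 2 therefore differ from those defining $K_0$ on a fraction of coordinates that vanishes with $\eta$.

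*Step 3.* Every point of $K_0$ is close to the set $K$ of this step. To see this, first correct the differing coordinates, which are bounded by $B_0$. Then move slightly toward the shortest vector of $K$. Its norm is at most $\Delta R\sqrt p$, which is less than $R$ by condition 1 and $W>0$.

For small $\eta$, the resulting distance is at most $c/6$. Since $\|G\|_{op}\le3$,
$$\max_{J\in K}\langle\omega,GJ-\kappa R\mathbf 1\rangle\ge c\|\omega\|/2\qquad\text{for all }\omega\ge0.$$
The minimax theorem on the simplex $\langle\omega,\mathbf 1\rangle=1$ gives $J^*\in K$ with $GJ^*\ge\kappa R+c/(2\sqrt\alpha)$. Step 3 thus terminates for $\gamma=\kappa R+c/(4\sqrt\alpha)$. Its output has $\|J\|\le R$ and so satisfies Eq. (1). ∎

**The criterion in the cases considered in the main text**

***Theorem 3(a,b).*** Take $J=[x/(1-s)+\theta g]\,1_{|x|\ge t}$. Varying $\theta>0$ gives any $\sigma^2>s/(1-s)$, with

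$$W^2=p(1+\sigma^2)-p/(1-s).\tag{A8}$$

For (a), take $\alpha=2p$ and $Y=(z+\sigma z')_+$. The quantity $E[rd]$ increases strictly with $\sigma$ from a negative value to infinity. At its zero, using $r=(z+\sigma z')_--d$, we find

$$\alpha Er^2=p(1+\sigma^2)-1 .$$

The left side is nonnegative, so $\sigma^2\ge S/p>s/(1-s)$. The right side is less than $W^2$ because $p<1-s$. A slight decrease of $\sigma$ makes both inequalities in condition 3 strict. They persist under a slight increase of $\alpha$.

For (b), take $Y=u-\eta$ with small $\eta>0$. Condition 3 holds if $\alpha\sigma^2<W^2$, that is, if $\sigma^2>ps/[(1-s)(p-\alpha)]$. Condition 2 holds if $\kappa^2(1+\sigma^2)<\kappa_1^2$. Since $\kappa_1^2\ge1/\alpha-1$, Eq. (6) suffices.

***Weights with a gap.*** In the remaining cases, take $J=\tilde J/E[x\tilde J]$, where

$$\tilde J=\mathrm{sgn}(x)\max\big(|x|+\theta g\,\mathrm{sgn}\,x,\ \Delta'\big)\,1_{|x|\ge t}.\tag{A9}$$

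Condition 1 holds if $\Delta'\ge\Delta(E\tilde J^2)^{1/2}$.

***Theorem 3(c).*** Take $\Delta'=t$ and $Y=u-\eta$. As $\theta\to0$, $E\tilde J^2\to1-s<1$ and $R^2\to1/(1-s)$. For fixed $\theta>0$ we have $W>0$, so condition 3 holds for all small $\alpha$. Since $\alpha\kappa_1^2\to1$ as $\alpha\to0$, condition 2 allows $\alpha\kappa^2$ to approach $1-s$.

***Expansion for small $S$.*** Take $0<\theta\le S$ and $\Delta'=(1+S)\Delta$, and write $\tilde J=x+\theta g+n$. The correction $n$ is of size $O(S(1+|g|))$ and vanishes unless $|x|=O(S(1+|g|))$. Thus $E\tilde J^2=1+O(S^2)$, and condition 1 holds.

Also $E[xn]=O(S^3)$, and integration by parts gives $E[gn]=O(\theta S)$. It follows that $W\simeq\theta$ and

$$\sigma^2-W^2=En^2+o(S^3)=s+S\theta^2+\tfrac23\phi(0)E(\Delta-t+\theta g)_+^3+o(S^3).\tag{A10}$$

***Theorem 2(a), lower bound.*** Fix $\eta>0$, and let $\alpha\psi(\kappa)=1-(1+2\eta)L$. By Eq. (A6), $q$ tends to a limit in $(0,1)$, and
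$$\kappa_1/\kappa-1\simeq(1+2\eta)L/(2q).$$

Choose $\theta^2=[(1+\eta)/q-1]L$. Then Eq. (A10) gives $\sigma^2-W^2\simeq L$ and $\sigma^2\simeq(1+\eta)L/q$. Hence $0<\kappa_1-\kappa R=O(S^3)$.

Set $Y=\kappa R$ for $z<\kappa_1$, and $Y=\max(z+\sigma z',\kappa R)$ otherwise. Then $E[rd]=(\kappa R-\kappa_1)Ed<0$. The region $z\ge\kappa_1$ contributes $O(\sigma^3)$ to $Er^2$, so

$$\alpha Er^2=(1-q)\sigma^2+o(S^3)=W^2-\eta L+o(S^3).$$

Lemma 3 applies for small $S$, and $\eta$ is arbitrary.

***Theorem 2(b), lower bound.*** Let $\alpha=2-CS^3$ and $\theta=S$. Then $\sigma\simeq S$ and $\sigma^2-W^2\simeq\Lambda S^3$. By Eq. (A10), $\Lambda$ is bounded for $\lambda\le2$, and
$$\Lambda\le1+\frac\pi6+\frac2{3\pi}\qquad\text{for }\lambda\le1.$$

Take $Y=(u-bd+\sigma z')_+$ with a fixed $b>0$. Only $|z|=O(\sigma(1+|z'|))$ contributes to the next three integrals. Using $\kappa_1=O(S^3)$ and $Ez'^{\,3}_+=2\phi(0)$, we obtain

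$$\alpha E[dY]\simeq\frac{\sigma^3}{3\pi b^2},\qquad\alpha E[Y^2;z<\kappa_1]\simeq\frac{2\sigma^3}{3\pi b},\qquad\alpha E[r^2;z\ge\kappa_1]\simeq\frac{2\sigma^3}{3\pi}.$$

On $z<\kappa_1$ we have the identity $r^2=(\kappa_1+\sigma z')^2-Y^2-2bdY$. Together with Eq. (A6), this gives

$$\alpha E[rd]=\Big(\frac1{3\pi b^2}-\frac C4\Big)S^3+o(S^3),\qquad
\alpha Er^2=\sigma^2-\frac2{3\pi}\Big(\frac2b-1\Big)S^3+o(S^3).$$

A suitable $b$ satisfies condition 3 whenever $C>(1+3\pi\Lambda/2)^2/(3\pi)$. For $\lambda\le1$, this threshold is at most
$$\frac{(2+3\pi/2+\pi^2/4)^2}{3\pi}<9 .$$

**Failure of the replica coefficient at zero robustness**

We now prove the upper bound on $\alpha_c$ in Theorem 2(b). The count used for Theorem 1 is too crude here. In the planted model, however, only $e^{O(SN)}$ supports and tight sets need to be counted.

Let $\alpha=2-2(1+\eta)L$. We take $\eta$ small, then $S$ small, then $N\to\infty$. The constants $c,C,C_1,C_2$ are positive and absolute. Condition on typical $x$ and $z$. By Eq. (A6), $\langle d,u\rangle\le CS^3$.

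Any solution has $0<\langle d,GJ\rangle=\langle d,u\rangle\langle x,J\rangle$. We can therefore scale it to $J=x+v$ with $v\perp x$. Then

$$Y=GJ=u+P\tilde Gv\ge0,\qquad\langle d,Y\rangle=\langle d,u\rangle\le CS^3 .\tag{A11}$$

Let $A_0=\{z_\mu<0\}$. Call a pair $(J,Y)$ *degenerate* if there are sets $D$ and $A$ such that:

- (i) $J_D=0$, $|D|=\lceil SN/3\rceil$ and $\|x_D\|^2\le C_1S^3$;
- (ii) $|A|\ge(1-S/6)N$ and $\|z_{A\triangle A_0}\|^2\le C_1S^3$;
- (iii) $\|Y_A\|^2\le C_1\eta S^3$.

***Step 1: typically every solution is degenerate.*** Consider admissible $J=x+v$ and $Y\ge0$ with $\langle d,Y\rangle=\langle d,u\rangle$. Put $\sigma=\|v\|$ and $W=\langle g,v\rangle$. By Eq. (A3), it is enough to prove degeneracy under the assumption
$$\|Y-u-\sigma Pz'\|\le W .$$

Put $\zeta=z+\sigma Pz'$ and $\xi=x+Wg$. The vector $Y-\zeta$ is the orthogonal sum of $Y-u-\sigma Pz'$ and $d$. Also $\langle\xi,J\rangle=(1+o(1))(1+W^2)$. Using $Y\ge0$ and Lemma 1, we get

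$$\frac\alpha2(1+\sigma^2)+\|Y-\zeta_+\|^2\ \le\ 1+W^2\ \le\ (1-L')(1+\sigma^2),\tag{A12}$$

up to errors $o(1)(1+\sigma^2)$. Therefore

$$\|Y-\zeta_+\|^2\le2\eta L(1+\sigma^2).\tag{A13}$$

We claim that $\sigma\le CS$. Suppose $\sigma\ge S$, put $\bar\sigma=\min(\sigma,1)$, and let
$$I=\{\mu:\ -\bar\sigma<z_\mu<-\bar\sigma/2,\ (Pz')_\mu>2\}.$$
Then $\|1_I\|^2\ge c\bar\sigma$. On $I$ we have $d\ge\bar\sigma/2$ and $\zeta\ge\sigma$. There are two cases.

- If $\|Y-\zeta_+\|\le\sigma\|1_I\|/2$, then $\langle d,Y\rangle\ge c\bar\sigma^2\sigma/4$.
- Otherwise, Eq. (A13) gives $\sigma^2\bar\sigma\le CS^3(1+\sigma^2)$.

In both cases $\bar\sigma^3\le CS^3$, which proves the claim. It follows that $W\le CS$.

Now take $A=\{\zeta_\mu<0\}$. Its size is $(\alpha/2+o(1))N$, and $A\triangle A_0\subset\{|z|\le CS|Pz'|\}$. This gives (ii), and Eq. (A13) gives (iii).

For (i), the first inequality in Eq. (A12) yields

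$$\|J-\xi\|^2=\sigma^2-W^2+o(1)\le(1+2\eta)L .\tag{A14}$$

Under the $\ell_0$ constraint, $J$ has at least $SN$ zeros. Without it, $\lambda=2$ and all nonzero weights have magnitude at least $2t$. The coordinatewise minimum of $\|J-\xi\|^2$ is then $\simeq L$. Each nonzero weight among the $\simeq SN/2$ coordinates with $|\xi_j|\le t/2$ adds at least $2t^2/N$ to this minimum. By Eq. (A14) there are at most $C\eta SN$ such weights, which leaves more than $SN/3$ zeros.

Choose $D$ among the zeros. The inequality $x_j^2\le4\xi_j^2+x_j^2\,1_{|x_j|\le2W|g_j|}$ and Eq. (A14) give (i).

***Step 2: typically no solution is degenerate.*** The number of sets $D$ in (i) is at most
$$e^{C_1SN}\prod_j\big(1+e^{-x_j^2/S^2}\big)\le e^{CSN}.$$
The same argument applies to $A$. There are thus at most $e^{C_2SN}$ pairs $(A,D)$.

Fix one pair. Since $D$ has $\lceil SN/3\rceil$ elements, $\|x_D\|^2\ge cS^3$. Splitting at $|z_\mu|=S$ in (ii) shows that $|A\setminus A_0|\le CSN$. By Eq. (A11) and (iii), $Y_A$ lies in

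$$\mathcal R=\{r\in\mathbb R^A:\ r\ge0,\ \ \|r\|^2\le C_1\eta S^3,\ \ \langle d_A,r\rangle\le CS^3\}.$$

For $r\in\mathcal R$, a standard Gaussian vector $\gamma\in\mathbb R^A$ and $\nu>0$,
$$\langle\gamma,r\rangle\le\nu\langle d_A,r\rangle+\|r\|\,\|(\gamma-\nu d_A)_+\| .$$
Since $d\ge|z|$ on $A_0$,
$$E\|(\gamma-\nu d_A)_+\|^2\le N^{-1}\sum_{\mu\in A}e^{-\nu^2d_\mu^2/2}\le C(S+1/\nu).$$
Taking $\nu=\eta^{1/3}/S$ gives

$$E\sup_{\mathcal R}\gamma\cdot r\le C\eta^{1/3}S^2N .\tag{A15}$$

The vectors of $\mathbb R^A$ orthogonal to $d_A$ and to the columns of $\tilde G_{A,D^c}$ form a space of dimension at least $SN/6-1$. Let $Q$ project onto a uniformly chosen subspace of it of dimension $n=\lfloor SN/7\rfloor$. Because $v_D=-x_D$, Eq. (A11) implies

$$Qu_A-Q\tilde G_{A,D}\,x_D\in Q\mathcal R .\tag{A16}$$

The range of $Q$ is uniform in $d_A^\perp$ and independent of $\tilde G_{A,D}$. It has the law of the row space of a Gaussian matrix $\Gamma$ with $n$ rows, acting on $d_A^\perp$. With probability at least $1-e^{-N/18}$, $\sigma_{\min}(\Gamma)\ge\sqrt N/2$.

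Projecting $\mathcal R$ onto $d_A^\perp$ does not increase its Gaussian width or its radius. Eq. (A1) with $h^2=4C_2SN$ and Eq. (A15) therefore give

$$\sup_{\mathcal R}|Qr|\le C\eta^{1/3}S^2\sqrt N,$$

except with probability $e^{-N/18}+e^{-2C_2SN}$.

Given $Q$, the vector $Q\tilde G_{A,D}x_D$ is an isotropic Gaussian in $n$ dimensions, with variance at least $cS^3$ per coordinate. When the last bound holds, Eq. (A16) thus has probability at most $(C\eta^{2/3})^{n/2}$. Summing over $(A,D)$ bounds the probability of a degenerate solution by

$$e^{C_2SN}\Big[(C\eta^{2/3})^{n/2}+e^{-2C_2SN}+e^{-N/18}\Big].$$

This is exponentially small for a small absolute constant $\eta=\eta_0$ and small $S$. Steps 1 and 2, together with Lemma 2, prove the bound. ∎

**Complexity of gap-constrained learning**

Once the signs and zeros of $J$ are specified, the problem of Theorem 4 is a linear program. It therefore belongs to NP.

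For hardness, we reduce from the question of whether a graph on $n$ vertices has a vertex cover of size at most $k\le n$ [18]. Scale the gap to 1. Solutions can be scaled up, so the norm constraint may be relaxed to $\sum_j|J_j|\le N/\varrho$.

Choose $N=O(n)$ large enough. Write
$$F=\lceil N/\varrho\rceil-k-1=h^2+h+f,\qquad h\ge1,\quad 0\le f\le2h+1 .$$
An association with output 1 or 0 requires the sum of the weights on its active inputs to be positive or negative, respectively. We can thus impose:

- $J_i+J_j>0$ for every edge $ij$, using $n$ inputs;
- $a_i<0$ and $b_i+\sum_{l=1}^ha_l>0$ for $i=1,\dots,h$, using $2h$ further inputs with weights $a_i,b_i$;
- positivity of $f$ further weights.

These use $n+O(\sqrt N)\le N$ inputs. The remaining inputs are never active.

The minimal $\ell_1$ cost of the first group is the vertex cover number $\tau$. The second group has infimal cost $h+h^2$, which is not attained. The third costs $f$. The instance is therefore feasible exactly when $\tau+F<N/\varrho$, that is, when $\tau\le k$. ∎
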